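\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Comment}

\newcommand{\E}{\mathbb{E}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\tH}{\tilde{H}}
\newcommand{\Real}{\mathfrak{Re}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\mmse}{\operatorname{mmse}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tend}{\hfill$\blacksquare$}

\title{Very Strong Interference and the Wideband Slope of the $K$-User Fading Interference Channel}
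\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When three or more pairs share a constant Gaussian channel, a receiver can sometimes remove the sum of the interfering signals without decoding any of them. This possibility is a basic obstacle to exact converses for interference networks. We study the $K$-user interference channel with independent fading coefficients that have uniform phases and are known only at the receivers, and we obtain two exact characterizations. (1)~At every signal-to-noise ratio, a receiver that operates at its interference-free capacity must be able to decode every interferer that it hears, up to a vanishing equivocation rate. This gives a necessary and sufficient condition, for every $K$, for interference not to reduce capacity. (2)~For inputs whose peak power vanishes with the signal-to-noise ratio, we find the whole wideband slope region, for every $K$ and for all link gains apart from exact ties. Both converses hold for arbitrary codebooks. They follow from one outer bound, which is obtained by flipping the signs of the fading coefficients.
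\end{abstract}

\section{Introduction}
The interference channel (IC) models $K$ transmitter-receiver pairs, Tx$_k$-Rx$_k$, that use a common medium. One of the oldest questions about it is when all pairs can simultaneously attain their interference-free capacities. For the two-user Gaussian IC, Carleial \cite{Carleial} showed that this happens if each receiver can decode the unwanted message while treating its own signal as noise. This is the very strong interference (VSI) regime. Sato \cite{Sato} and Han and Kobayashi \cite{HK} then found the capacity region under strong interference. For weak interference, the largest rate of one pair when the other is at capacity was the subject of a conjecture that originated in \cite{Costa}. It was studied through estimation-theoretic arguments by Bustin, Poor and Shamai \cite{BPS}, and it was proved by Polyanskiy and Wu \cite{PW} using optimal transport.

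Extending these regimes to $K\ge3$ is a long-standing problem, see \cite[Ch.~6]{EGK}. Carleial's condition has an obvious extension, in which each receiver decodes all of its interferers. Sridharan et al.\ \cite{SJVJ} showed that this extension is far from necessary: with lattice codes a receiver can decode only the sum of the interferers, which requires much weaker cross links. Alignment of this kind is central to the theory of constant channels \cite{BPT}, and of fading channels with channel state information (CSI) at the transmitters \cite{CJ}, \cite{NGJV}.

Much less is known under fast fading with CSI only at the receivers (Rx-CSI). For two users, Zhu and Guo \cite{ZG} bounded the capacity region of the one-sided IC to within a constant gap, and Lin et al.\ \cite{Lin} gave sufficient conditions for strong and very strong interference in terms of stochastic orders. For $K$ users, Davoodi and Jafar \cite{DJ} found the generalized degrees of freedom (GDoF) of the symmetric IC with finite-precision transmitter CSI. Their result shows that the gain of \cite{SJVJ} disappears to first order in the logarithm of the signal-to-noise ratio (SNR). It leaves open whether structured codes lower the VSI threshold at any finite SNR.

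A second open question concerns low SNR. There the standard figure of merit is the wideband slope of Verd\'u \cite{Verdu}, which measures the second-order term of the capacity. Caire, Tuninetti and Verd\'u \cite{CTV} found the slope regions of the multiple-access channel (MAC) and of the broadcast channel. For constant ICs, Shen and H{\o}st-Madsen \cite{SH1}, \cite{SH2} derived inner and outer bounds, and showed that alignment can outperform both time division (TDMA) and treating interference as noise (TIN). The noisy-interference theorems \cite{SKC}, \cite{MK}, \cite{AV} show that TIN achieves the sum-capacity when the cross links are weak enough. For two symmetric pairs at low SNR they require a cross power gain below one quarter of the direct gain. To our knowledge, the slope region of the fading IC has not been determined even for two users.

Our starting point is the work of Zahavi and Dabora \cite{ZD} on the two-user fading IC with a relay and feedback. Following Kramer, Gastpar and Gupta \cite[Theorem~8]{KGG}, they use the fact that a coefficient with a uniform phase has the same law as its negative. Averaging over this sign change removes the correlation between the channel inputs from the cut-set bound, even though feedback makes the inputs dependent. We apply the same symmetry in two other places. On the direct link, the random sign acts as an i.i.d.\ binary input that the transmitter cannot control. On the cross links, the random signs remove the correlation that the receiver's \emph{own observations} create between the interferers. Alignment relies on exactly this correlation.

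\subsection*{Main Contributions}
We assume that the fading coefficients are mutually independent and i.i.d.\ in time, and that each has a uniform phase, independent of its magnitude.
\begin{itemize}
\item We bound the rate of each pair by its interference-free rate minus a penalty. The penalty measures how uncertain each interfering symbol remains when the interference plus noise is known at all other times (Proposition~\ref{prop:outer}).
\item We prove that if Rx$_j$ operates at its interference-free capacity, then the rates of all users that it hears lie in the capacity region of the MAC at Rx$_j$. Hence the $K$-user extension of Carleial's condition is \emph{necessary as well as sufficient} (Theorem~\ref{thm:VSI}). Only an average power constraint is assumed.
\item We determine the wideband slope region for every $K$, for any fixed peak-to-average power ratio and for any peak power that tends to zero with the SNR (Theorem~\ref{thm:slope}). It is attained by decoding the strong interferers, treating the weak ones as noise, and time sharing between power allocations. We do not determine the slope region when the peak power is unrestricted, or when a cross link and the direct link of the same transmitter have exactly the same gain.
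\end{itemize}

Section~\ref{sec:model} describes the model and Section~\ref{sec:pre} collects three lemmas. Section~\ref{sec:outer} derives the outer bound. Sections~\ref{sec:VSI} and~\ref{sec:wide} treat the VSI and wideband regimes, and specialize the results to phase fading and Rayleigh fading. Section~\ref{sec:concl} concludes.

\section{Notations and Channel Model}
\label{sec:model}
Logarithms are natural. We write $\mK\triangleq\{1,\dots,K\}$, and $R(\mT)\triangleq\sum_{k\in\mT}R_k$ and $X_\mT\triangleq(X_k)_{k\in\mT}$ for $\mT\subseteq\mK$. For a sequence $A^n=(A_1,\dots,A_n)$, $A_{\setminus i}$ denotes all entries except the $i$'th. The conjugate of $z$ is $z^*$, and $\varphi(z)\triangleq\pi^{-1}e^{-|z|^2}$ is the density of $\CN(0,1)$. We set $\mmse(X|U)\triangleq\E|X-\E\{X|U\}|^2$.

At time $i$, Rx$_j$ observes
\begin{equation}
Y_{j,i}=\sum_{k\in\mK}H_{jk,i}X_{k,i}+Z_{j,i},\qquad j\in\mK .
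\end{equation}
The noises are $\CN(0,1)$. The noises and the coefficients are mutually independent, i.i.d.\ in time, and independent of the messages. Each $H_{jk}$ has a phase that is uniform over $[0,2\pi)$ and independent of its magnitude. The power gains $g_{jk}\triangleq\E|H_{jk}|^2$ are finite, and $g_{kk}>0$. Rx$_j$ knows $\tH_{j,i}\triangleq(H_{jk,i})_{k\in\mK}$, while the transmitters know only the fading laws. The set of interferers heard at Rx$_j$ is
\[
\mN_j\triangleq\{k\ne j:\ g_{jk}>0\}.
\]

\begin{definition}
An $(R_1,\dots,R_K,n)$ code has independent messages $W_k$, uniform over sets of size $\lceil e^{nR_k}\rceil$. Tx$_k$ maps $W_k$ to a codeword $X_k^n\in\mathbb{C}^n$. With $P_{k,i}\triangleq\E|X_{k,i}|^2$, the codewords satisfy $\frac1n\sum_iP_{k,i}\le P_k$, where $P_k>0$. Rx$_j$ estimates $W_j$ from $(Y_j^n,\tH_j^n)$.
\end{definition}

\begin{definition}
A rate vector is achievable if there are codes of these rates, with $n\to\infty$, for which the probability that some receiver errs tends to zero. The capacity region $\mC$ is the closure of the set of achievable rate vectors.
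\end{definition}

For $\mT\subseteq\mK$ define
\begin{equation}
c_j(\mT)\triangleq\E\log\Big(1+\sum_{k\in\mT}|H_{jk}|^2P_k\Big),\qquad C_j\triangleq c_j(\{j\}).
\end{equation}
Thus $C_j$ is the interference-free capacity of pair $j$. We give explicit expressions for two special cases:
\begin{itemize}
\item \textbf{Phase fading}: $|H_{jk}|^2=g_{jk}$ is constant.
\item \textbf{Rayleigh fading}: $H_{jk}\sim\CN(0,g_{jk})$.
\end{itemize}

We will also pass $X_k^n$ through an interference-free copy of its direct link. Let $O_{k,i}\triangleq(H^\circ_iX_{k,i}+Z^\circ_i,\,H^\circ_i)$, where the $H_i^\circ$ are distributed as $H_{kk}$, the $Z^\circ_i$ are $\CN(0,1)$, and all are independent of each other and of everything else. From $O_k^n$ one can simulate the observation of Rx$_k$ by adding independently generated interference. Hence
\begin{equation}
\label{eq:free}
H(W_k|O_k^n)\le H(W_k|Y_k^n,\tH_k^n).
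\end{equation}

\section{Preliminaries}
\label{sec:pre}
In this section $Z\sim\CN(0,1)$ is independent of all other variables. We use the function
\begin{equation}
\eta(r)\triangleq\int_{\mathbb{C}}\varphi(y)\,e^{-12r|y|-8r^2}\sech^4\big(2r(|y|+r)\big)\,dy ,\qquad r\ge0.
\end{equation}
By dominated convergence, $\eta(r)\to1$ as $r\to0$.

\subsection{Averaging over the Signs}
The first lemma is the sign-change argument of \cite{KGG} and \cite[Appendix~A]{ZD}.

\begin{lemma}
\label{lem:sign}
Let $(D_k)_{k\in\mT}$ have finite second moments and an arbitrary joint law, and let it be independent of $\tH_j$. Then
\begin{equation}
\label{eq:sign}
\E\Big\{\Big|\sum_{k\in\mT}H_{jk}D_k\Big|^2\ \Big|\ (|H_{jk}|)_{k\in\mK}\Big\}=\sum_{k\in\mT}|H_{jk}|^2\,\E|D_k|^2 .
\end{equation}
Moreover, every code satisfies $I(X_\mT^n;Y_j^n|X_{\mK\setminus\mT}^n,\tH_j^n)\le n\,c_j(\mT)$.
\end{lemma}
\begin{proof}
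Replacing $H_{jk}$ by $-H_{jk}$ preserves the conditional joint law and negates every cross term that contains the index $k$. The cross terms therefore vanish, which gives \eqref{eq:sign}. For the second claim, bound the entropy of each output symbol, given the magnitudes, by that of a Gaussian with the same second moment. This gives $\sum_i\E\log(1+\sum_{k\in\mT}|H_{jk}|^2P_{k,i})$, which is at most $nc_j(\mT)$ by concavity.
\end{proof}

\subsection{Weak Inputs in Gaussian Noise}
\begin{lemma}
\label{lem:weak}
\begin{enumerate}
\item[(a)] $I(X;X+Z)\le\var(X)$. If $|X|\le r$, then also $I(X;X+Z)\ge\eta(r)\var(X)$.
\item[(b)] For all $g,\beta,\gamma>0$ there is a $\delta>0$ with the following property. If $H$ and $D$ are independent, $\E|H|^2\le g$, $\E|D|^2\le\beta$ and $\Pr(|D|>\delta)\le\delta$, then $I(D;HD+Z|H)\le\gamma$.
\item[(c)] Let $S$ be circularly symmetric with $|S|\le s$ and $\E|S|^2=\sigma$. Then
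\[
0\le\frac{\eps\sigma-I(S;\sqrt\eps S+Z)}{\eps^2}\le s^4\qquad\text{for all }\eps>0,
\]
and this ratio tends to $\sigma^2/2$ as $\eps\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The limit in (c) is the second-order expansion of Prelov and Verd\'u \cite{PV} for proper complex inputs. The other claims are proved in Appendix~\ref{app:weak}.
\end{proof}

\subsection{A Random Sign in Additive Interference}
\begin{lemma}
\label{lem:bit}
Let $B$ be uniform over $\{-1,1\}$, let $V$ and $V'$ be i.i.d.\ and independent of $B$, and fix $t\in\mathbb{C}$.
\begin{enumerate}
\item[(a)] There is a lower semicontinuous function $\omega:\mathbb{C}^2\to[0,\infty)$, which does not depend on the law of $V$, such that $\omega(t,e)>0$ whenever $\Real\{t^*e\}\ne0$, and
\[
I(B;V|Bt+V+Z)\ge\E\,\omega(t,V-V').
\]
\item[(b)] If $|t|\le r$ and $|V|\le r$, then
\[
I(B;V|Bt+V+Z)\ge\eta(r)\,\E\big\{(\Real\{t^*(V-V')\})^2\big\}.
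\]
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:bit}.
\end{proof}

\section{An Outer Bound on the Rate of One Pair}
\label{sec:outer}
Fix a code, a receiver $j$, and a set $\mU\subseteq\mK\setminus\{j\}$. The interferers outside $\mU$ will be revealed to Rx$_j$. Define
\begin{equation}
\label{eq:defs}
G_i\triangleq(H_{jk,i})_{k\in\mU},\quad V_i\triangleq\sum_{k\in\mU}H_{jk,i}X_{k,i},\quad N_i\triangleq V_i+Z_{j,i},\quad U_i\triangleq(N_{\setminus i},G_{\setminus i}).
\end{equation}
The pair $(X_{\mU,i},U_i)$ is independent of $(G_i,Z_{j,i})$. Given $U_i$, the symbols of different interferers are in general dependent.

Since $H_{jj}$ and $-H_{jj}$ have the same law, we may write $H_{jj,i}=B_iH_i'$. Here the $H_i'$ are i.i.d.\ copies of $H_{jj}$, and the $B_i$ are i.i.d.\ uniform signs, independent of the $H'_i$, the messages, the noises and the other coefficients. Set
\[
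A_i\triangleq|H_{jj,i}|,\qquad T_i\triangleq H'_iX_{j,i},\qquad S_i\triangleq B_iT_i=H_{jj,i}X_{j,i}.
\]
Note that $T_i$ is circularly symmetric given $A_i$.

\begin{proposition}
\label{prop:outer}
For every code,
\begin{equation}
\label{eq:outer}
I(X_j^n;Y_j^n|\tH_j^n)\le\sum_{i=1}^n(u_i-\Delta_i),
\end{equation}
where
\begin{align}
u_i&\triangleq I(S_i;S_i+Z_{j,i}|A_i)\le\E\log(1+|H_{jj}|^2P_{j,i}),\label{eq:u}\\
\Delta_i&\triangleq I(B_i;V_i|S_i+N_i,T_i,G_i,U_i).
\end{align}
\end{proposition}

\begin{proof}
The inequality in \eqref{eq:u} is the Gaussian maximum entropy bound. Write $Y_i\triangleq S_i+N_i$ and $Z_i\triangleq Z_{j,i}$. We reveal the codewords outside $\mU\cup\{j\}$, which are independent of $X_j^n$, and then drop the phases of the direct link from the conditioning:
\begin{align}
I(X_j^n;Y_j^n|\tH_j^n)&\le h(Y^n|H_{jj}^n,G^n)-h(N^n|G^n)\nonumber\\
&\le h(Y^n|A^n,G^n)-h(N^n|G^n)\nonumber\\
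&=I(T^n;Y^n|A^n,G^n)+I(B^n;Y^n|T^n,A^n,G^n).\label{eq:split}
\end{align}

For the first term we reveal $V^n$, which is independent of $T^n$ given $(A^n,G^n)$. The channel from $T_i$ to $B_iT_i+Z_i$ is memoryless, so
\begin{equation}
\label{eq:first}
I(T^n;Y^n|A^n,G^n)\le I(T^n;S^n+Z^n|A^n)\le\sum_iI(T_i;S_i+Z_i|A_i).
\end{equation}

For the second term, the signs are independent given $(T^n,A^n,G^n)$. Therefore
\begin{align}
I(B^n;Y^n|T^n,A^n,G^n)&\le\sum_iI(B_i;Y^n|B_{\setminus i},T^n,A^n,G^n)\nonumber\\
&=\sum_iI(B_i;Y_i|T_i,G_i,U_i).\label{eq:second}
\end{align}
The equality holds for three reasons. Given $(B_{\setminus i},T^n)$, knowing $Y_{\setminus i}$ is the same as knowing $N_{\setminus i}$. The sequence $N_{\setminus i}$ carries no information on $B_i$. Finally, $(B_{\setminus i},T^n,A^n)$ is independent of $(B_i,N^n,G^n)$.

Now expand $I(B_i;Y_i,V_i|T_i,G_i,U_i)$ by the chain rule in both orders. Since $B_i$ is independent of $(V_i,T_i,G_i,U_i)$, we obtain
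\begin{equation}
\label{eq:third}
I(B_i;Y_i|T_i,G_i,U_i)+\Delta_i=I(B_i;S_i+Z_i|T_i)=I(B_i;S_i+Z_i|T_i,A_i).
\end{equation}
Combining \eqref{eq:split}--\eqref{eq:third} with $I(T_i,B_i;S_i+Z_i|A_i)=u_i$ gives \eqref{eq:outer}.
\end{proof}

To estimate $\Delta_i$, draw $X'_{\mU,i}$ from the conditional law of $X_{\mU,i}$ given $U_i$, using fresh randomness, and set
\begin{equation}
\label{eq:D}
\mathbf{D}_i\triangleq X_{\mU,i}-X'_{\mU,i},\qquad V_i'\triangleq\sum_{k\in\mU}H_{jk,i}X'_{k,i}.
\end{equation}
Then $\mathbf{D}_i$, $G_i$ and $(T_i,A_i)$ are mutually independent, and $\E|D_{k,i}|^2=2\mmse(X_{k,i}|U_i)\le2P_{k,i}$. Given $(T_i,G_i,U_i)$, the variables $V_i$ and $V'_i$ are i.i.d., and $V_i-V_i'=\sum_{k\in\mU}H_{jk,i}D_{k,i}$. Lemma~\ref{lem:bit} therefore applies to $\Delta_i$ conditionally on $(T_i,G_i,U_i)$.

\begin{remark}
Conditioning on all coordinates but one is the extrinsic information of coding theory \cite{AKB}. Liu and Goldsmith \cite{LG} used a different symmetry of the interfered link to obtain the capacity region of a class of discrete one-sided ICs. In \eqref{eq:second} the fading supplies an i.i.d.\ input, and this is what permits extrinsic conditioning for an arbitrary codebook.
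\end{remark}

\section{The Very Strong Interference Regime}
\label{sec:VSI}

\begin{theorem}
\label{thm:VSI}
Consider the $K$-user fading IC with Rx-CSI of Section~\ref{sec:model}.
\begin{enumerate}
\item[(i)] If $(R_1,\dots,R_K)\in\mC$ and $R_j=C_j$, then
\begin{equation}
\label{eq:nec}
R(\mT)\le c_j(\mT\cup\{j\})-C_j\qquad\text{for all }\mT\subseteq\mN_j .
\end{equation}
\item[(ii)] Let $\mJ\subseteq\mK$ contain every $j$ with $\mN_j\ne\varnothing$. A nonnegative rate vector with $R_j=C_j$ for all $j\in\mJ$ belongs to $\mC$ if and only if $R_k\le C_k$ for all $k$, and \eqref{eq:nec} holds for all $j\in\mJ$.
\item[(iii)] In particular, $\mC=\prod_k[0,C_k]$ if and only if
\begin{equation}
\label{eq:VSI}
\sum_{k\in\mT}C_k\le\E\log\bigg(1+\frac{\sum_{k\in\mT}|H_{jk}|^2P_k}{1+|H_{jj}|^2P_j}\bigg)\qquad\text{for all }j\in\mK,\ \mT\subseteq\mN_j .
\end{equation}
\end{enumerate}
The rate vectors in (ii) and (iii) are achieved with mutually independent inputs $X_k\sim\CN(0,P_k)$.
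\end{theorem}

\subsection{Proof of Theorem \ref{thm:VSI}}
We proceed in four steps:
\begin{itemize}
\item At rate $C_j$ the penalty in Proposition~\ref{prop:outer} must vanish, while the desired signal is not small.
\item A vanishing penalty implies that every interferer can be estimated accurately.
\item Accurate estimation implies a vanishing equivocation rate, and hence the MAC bounds \eqref{eq:nec}.
\item Gaussian codebooks with joint decoding achieve these bounds.
\end{itemize}
For part (i) we may assume $\mN_j\ne\varnothing$. Take a sequence of codes with $n\to\infty$, whose rates tend to $(R_1,\dots,R_K)$ and whose error probability tends to zero. We use the notation of Section~\ref{sec:outer} with $\mU=\mN_j$.

\subsubsection{The Penalty Vanishes}
The function $f(P)\triangleq\E\log(1+|H_{jj}|^2P)$ is increasing and strictly concave. Let $\ell$ be its tangent at $P_j$. The power constraint gives $\frac1n\sum_i\ell(P_{j,i})\le C_j$. Fano's inequality, Proposition~\ref{prop:outer} and $R_j=C_j$ then give
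\[
\frac1n\sum_{i=1}^n\Big[\big(\ell(P_{j,i})-f(P_{j,i})\big)+\big(f(P_{j,i})-u_i\big)+\Delta_i\Big]\le o(1).
\]
All three terms are nonnegative. In particular,
\begin{equation}
\label{eq:Dzero}
\frac1n\sum_i\Delta_i\to0 .
\end{equation}
Moreover, $\ell-f$ is bounded away from zero outside every neighborhood of $P_j$. Hence all but $o(n)$ indices satisfy both $P_{j,i}\le2P_j$ and $u_i>C_j/2$. We call these indices good.

At a good index, $I(S_i;S_i+Z_{j,i})\ge u_i>C_j/2$ and $\E|S_i|^2\le2g_{jj}P_j$. Lemma~\ref{lem:weak}(b), with $H\equiv1$, gives a constant $a>0$ such that $\Pr(|S_i|>a)>a$. By Markov's inequality there is a constant $b>a$ such that $\Pr(|S_i|>b)\le a/2$. Since $|T_i|=|S_i|$,
\begin{equation}
\label{eq:Tbig}
\Pr(a\le|T_i|\le b)\ge a/2\qquad\text{at every good index.}
\end{equation}
The constants $a$ and $b$ do not depend on $n$ or $i$.

\subsubsection{Every Interferer Can Be Estimated}
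Let $\Phi$ be uniform on the unit circle and independent of $\tH_j$. For $\rho\ge0$ and $\mathbf{x}\in\mathbb{C}^{\mN_j}$ define
\[
\Omega(\rho,\mathbf{x})\triangleq\E\,\omega\Big(\rho\Phi,\ \sum_{k\in\mN_j}H_{jk}x_k\Big).
\]
Lemma~\ref{lem:bit}(a) gives $\Delta_i\ge\E\,\Omega(|T_i|,\mathbf{D}_i)$.

By Fatou's lemma, $\Omega$ is lower semicontinuous. It is also positive when $\rho>0$ and $\mathbf{x}\ne\mathbf{0}$. Indeed, Lemma~\ref{lem:sign} gives
\begin{equation}
\label{eq:noalign}
\E\Big|\sum_{k\in\mN_j}H_{jk}x_k\Big|^2=\sum_{k\in\mN_j}g_{jk}|x_k|^2>0 .
\end{equation}
So the sum $e=\sum_kH_{jk}x_k$ is nonzero with positive probability, and then $\Real\{\rho\Phi^*e\}\ne0$ almost surely.

Fix $0<\delta<L$. On the compact set $\{a\le\rho\le b,\ \delta\le\|\mathbf{x}\|\le L\}$, the function $\Omega$ has a positive minimum $\Omega_0$. By \eqref{eq:Tbig} and the independence of $T_i$ and $\mathbf{D}_i$, every good index satisfies
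\[
\Delta_i\ge\frac{a\Omega_0}{2}\Pr(\delta\le\|\mathbf{D}_i\|\le L).
\]
Let $J$ be an independent time index, uniform over $\{1,\dots,n\}$. By \eqref{eq:Dzero}, $\Pr(\delta\le\|\mathbf{D}_J\|\le L)\to0$. Also, $\Pr(\|\mathbf{D}_J\|>L)\le2\sum_kP_k/L^2$. As $\delta$ and $L$ are arbitrary,
\begin{equation}
\label{eq:inprob}
\mathbf{D}_J\to\mathbf{0}\quad\text{in probability.}
\end{equation}

\subsubsection{From Estimation to the MAC Bounds}
Fix $k\in\mN_j$. Then
\begin{align*}
H(W_k|N^n,G^n)&\overset{(a)}{\le}I(W_k;O_k^n|N^n,G^n)+o(n)\\
&\overset{(b)}{\le}\sum_iI(X_{k,i};O_{k,i}|U_i)+o(n)\\
&\overset{(c)}{=}\sum_iI(X_{k,i};O_{k,i}|U_i,X'_{k,i})+o(n)\\
&\overset{(d)}{\le}n\,I(D_{k,J};H^\circ D_{k,J}+Z^\circ|H^\circ)+o(n)\overset{(e)}{=}o(n).
\end{align*}
The steps are justified as follows:
\begin{itemize}
\item (a) uses \eqref{eq:free} and Fano's inequality at Rx$_k$.
\item (b) holds because the channel to $O_k^n$ is memoryless and $U_i$ is a function of $(N^n,G^n)$.
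\item (c) holds because $X'_{k,i}$ is independent of $(X_{k,i},O_{k,i})$ given $U_i$.
\item (d) follows by subtracting $H_i^\circ X'_{k,i}$ from the output, and then dropping $U_i$, $X'_{k,i}$ and the time index from the conditioning of the output entropy.
\item (e) follows from \eqref{eq:inprob}, the bound $\E|D_{k,J}|^2\le2P_k$, and Lemma~\ref{lem:weak}(b).
\end{itemize}

The pair $(N^n,G^n)$ is a function of $(W_j,Y_j^n,\tH_j^n)$. Hence, for $\mT\subseteq\mN_j$,
\[
H(W_j,W_\mT|Y_j^n,\tH_j^n)\le H(W_j|Y_j^n,\tH_j^n)+\sum_{k\in\mT}H(W_k|N^n,G^n)=o(n).
\]
Revealing the remaining codewords and applying Lemma~\ref{lem:sign} gives $R_j+R(\mT)\le c_j(\mT\cup\{j\})$. This proves (i).

\subsubsection{Achievability}
Generate independent i.i.d.\ $\CN(0,P_k)$ codebooks, and let Rx$_j$ jointly decode the messages in $\mN_j\cup\{j\}$. By the coding theorem for the MAC with several receivers \cite{Ahlswede}, \cite{EGK}, the region $\mC$ contains every nonnegative rate vector that satisfies
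\begin{equation}
\label{eq:MAC}
R(\mathcal{S})\le c_j(\mathcal{S})\qquad\text{for all }j\in\mK,\ \mathcal{S}\subseteq\mN_j\cup\{j\}.
\end{equation}
Assume the conditions in (ii). For $j\notin\mJ$, \eqref{eq:MAC} reduces to $R_j\le C_j$. For $j\in\mJ$ and $j\in\mathcal{S}$, it is \eqref{eq:nec}. For $j\in\mJ$ and $j\notin\mathcal{S}$, it follows from \eqref{eq:nec}, because $1+x+y\le(1+x)(1+y)$ implies $c_j(\mathcal{S}\cup\{j\})-C_j\le c_j(\mathcal{S})$. The conditions in (ii) are thus sufficient. They are necessary by (i) and Lemma~\ref{lem:sign}. Part (iii) is the case $\mJ=\mK$.
\tend

\subsection{Ergodic Phase Fading}
\begin{corollary}
\label{cor:PF}
Under phase fading, interference does not reduce capacity if and only if
\begin{equation}
\label{eq:PF}
\prod_{k\in\mT}(1+g_{kk}P_k)\le1+\frac{\sum_{k\in\mT}g_{jk}P_k}{1+g_{jj}P_j}\qquad\text{for all }j\in\mK,\ \mT\subseteq\mN_j .
\end{equation}
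If $g_{kk}P_k=\mathsf{SNR}$ and $g_{jk}P_k=\mathsf{INR}>0$ for all $j\ne k$, this condition is
\begin{equation}
\label{eq:PFsym}
\mathsf{INR}\ge\frac{(1+\mathsf{SNR})^K-(1+\mathsf{SNR})}{K-1}.
\end{equation}
\end{corollary}
\begin{proof}
Condition \eqref{eq:PF} is \eqref{eq:VSI} with constant magnitudes. In the symmetric case $|\mT|=K-1$ gives the tightest constraint, since $(x^m-1)/m$ increases with $m$ for $x>1$.
\end{proof}

\subsection{Ergodic Rayleigh Fading}
\begin{corollary}
Under Rayleigh fading, let $s_{jk}\triangleq g_{jk}P_k$. Interference does not reduce capacity if and only if, for all $j\in\mK$ and $\mT\subseteq\mN_j$,
\[
\sum_{k\in\mT}\int_0^\infty\frac{s_{kk}\,e^{-t}}{1+s_{kk}t}\,dt\ \le\ \int_0^\infty\frac{e^{-t}}{t(1+s_{jj}t)}\bigg(1-\prod_{k\in\mT}\frac1{1+s_{jk}t}\bigg)dt .
\]
\end{corollary}
\begin{proof}
Evaluate \eqref{eq:VSI} using $\log(1+x)=\int_0^\infty t^{-1}e^{-t}(1-e^{-tx})\,dt$ and $\E\,e^{-t|H_{jk}|^2P_k}=(1+s_{jk}t)^{-1}$.
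\end{proof}

\subsection{Comments}
\begin{remark}
For $K\ge3$, Theorem~\ref{thm:VSI} is false without fading. In the symmetric constant channel, $\mathsf{INR}\ge(1+\mathsf{SNR})^2$ suffices for every $K$ \cite{SJVJ}. For $K=4$ and an SNR of $10$~dB this is $20.8$~dB, whereas \eqref{eq:PFsym} shows that $36.9$~dB is needed under phase fading, whatever the codes. The difference is visible in \eqref{eq:noalign}. With constant cross links, $\mathbf{D}_i$ may lie in the kernel of the channel vector, and the penalty then vanishes although the individual interferers are uncertain.
\end{remark}

\begin{remark}
The threshold \eqref{eq:PFsym} grows as $\mathsf{SNR}^K$, in agreement with the GDoF result of \cite{DJ}. Theorem~\ref{thm:VSI} gives its exact value at every SNR and for asymmetric networks. For $K=2$, part (i) is the fading counterpart of the corner-point bound of \cite{PW}. For the many-to-one IC, part (ii) gives the entire face of the capacity region on which the interfered pair loses no rate.
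\end{remark}

\section{The Wideband Regime}
\label{sec:wide}
In this section all coefficients have finite fourth moments. By rescaling the inputs we take $g_{kk}=1$, and we set $\kappa_k\triangleq\E|H_{kk}|^4$. The powers are $P_k=\eps p_k$, where $p_k>0$ is fixed and $\eps\to0$. In addition, every codeword satisfies
\begin{equation}
\label{eq:peak}
|X_{k,i}|^2\le\eps\,\nu_k(\eps).
\end{equation}
For each user we allow two cases. Either $\nu_k(\eps)=\nu_k\in[p_k,\infty)$ is constant, which fixes the peak-to-average ratio. Or $\nu_k(\eps)\to\infty$ in any manner such that $\eps\nu_k(\eps)\to0$, and then we write $\nu_k=\infty$. Let $\mC(\eps)$ be the resulting capacity region.

\begin{definition}
The second-order region $\mD$ is the set of $(d_1,\dots,d_K)\in\mathbb{R}^K$ for which there are rate vectors in $\mC(\eps)$ with
\begin{equation}
\label{eq:exp}
R_k(\eps)=\eps p_k-\eps^2d_k+o(\eps^2),\qquad k\in\mK .
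\end{equation}
The corresponding wideband slopes \cite{Verdu}, \cite{CTV} are $\mathsf{S}_k=p_k^2/d_k$, in b/s/Hz per $3$~dB.
\end{definition}

Let $\mW_j\triangleq\{k\ne j:\ g_{jk}<1\}$ be the set of weak interferers at Rx$_j$.

\begin{theorem}
\label{thm:slope}
Assume that $g_{jk}\ne1$ for all $j\ne k$. Then $(d_1,\dots,d_K)\in\mD$ if and only if there is a random vector $\mathbf{Q}=(Q_1,\dots,Q_K)$, with $0\le Q_k\le\nu_k$ and $\E Q_k=p_k$, such that
\begin{equation}
\label{eq:slope}
d_j\ge\frac{\kappa_j}2\,\E\{Q_j^2\}+\sum_{k\in\mW_j}g_{jk}\,\E\{Q_jQ_k\},\qquad j\in\mK .
\end{equation}
The region is achieved by time sharing between finitely many power allocations, with Rx$_j$ treating the users in $\mW_j$ as noise and decoding all the others.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:slope}}
The argument has four parts:
\begin{itemize}
\item We expand the rates of the stated scheme to second order.
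\item We evaluate the penalty of Proposition~\ref{prop:outer} for small inputs.
\item We show that the symbols of a weak interferer cannot be predicted from $U_i$.
\item We pass to the limit in the joint power profile of the codes.
\end{itemize}

\subsubsection{An Achievable Region}
Let $\mathbf{Q}$ satisfy \eqref{eq:slope}. By Carath\'eodory's theorem we may replace it by a finitely supported vector with the same first and second moments and the same bounds. Use $\mathbf{Q}$ as a coded time-sharing variable, with inputs $X_k=\sqrt{\eps Q_k}\,\Phi_k$. The $\Phi_k$ are independent and uniform on the unit circle. These inputs satisfy \eqref{eq:peak} for small $\eps$.

Fix $j$. For $\mT\subseteq\mK$ let $\sigma_\mT\triangleq\sum_{k\in\mT}|H_{jk}|^2Q_k$ and
\[
\Gamma(\mT)\triangleq I\Big(X_\mT;\sum_{k\in\mT}H_{jk}X_k+Z_j\ \Big|\ \tH_j,\mathbf{Q}\Big).
\]
Apply Lemma~\ref{lem:weak}(c) given $(\tH_j,\mathbf{Q})$, with $s=\sum_k|H_{jk}|\sqrt{Q_k}$. Since $\E s^4<\infty$, dominated convergence gives
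\[
\Gamma(\mT)=\eps\,\E\sigma_\mT-\tfrac12\eps^2\,\E\sigma_\mT^2+o(\eps^2).
\]

Rx$_j$ can decode user $k$, treating all other signals as noise, at any rate below
\[
\Gamma(\mK)-\Gamma(\mK\setminus\{k\})=\eps g_{jk}p_k+O(\eps^2).
\]
If $g_{jk}>1$, this exceeds $\eps p_k$ for small $\eps$, so it does not constrain user $k$. After removing all such users, Rx$_j$ decodes its own message at any rate below
\[
\Gamma(\mW_j\cup\{j\})-\Gamma(\mW_j)=\eps p_j-\eps^2\Big(\frac{\kappa_j}2\E\{Q_j^2\}+\sum_{k\in\mW_j}g_{jk}\E\{Q_jQ_k\}\Big)+o(\eps^2).
\]
Larger values of $d_j$ are obtained by lowering the rates.

\subsubsection{The Penalty for Small Inputs}
We turn to the converse. Let $(d_1,\dots,d_K)\in\mD$. By Fano's inequality, for each $\eps$ there is a code, of some length $n=n(\eps)$, such that
\begin{equation}
\label{eq:fano}
\tfrac1nI(X_k^n;Y_k^n|\tH_k^n)\ge\eps p_k-\eps^2d_k+o(\eps^2),\qquad k\in\mK .
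\end{equation}
From here on, all limits are taken as $\eps\to0$. Let $\zeta\triangleq\eps\max_k\nu_k(\eps)$ and $L\triangleq\zeta^{-1/4}$, so that $\zeta\to0$ and $L\to\infty$.

Fix $j$, take $\mU=\mW_j$ in Section~\ref{sec:outer}, and set $m_{jk,i}\triangleq\mmse(X_{k,i}|U_i)\le P_{k,i}$. Let $\mathcal{E}_i$ be the event that $|H_{jk,i}|\le L$ for all $k\in\mW_j\cup\{j\}$. On $\mathcal{E}_i$, both $|T_i|$ and $|V_i|$ are at most $r\triangleq K\zeta^{1/4}$. Adding $A_i$ to the conditioning does not change $\Delta_i$, and $\mathcal{E}_i$ is determined by $(A_i,G_i)$. Lemma~\ref{lem:bit}(b) therefore gives
\begin{align}
\Delta_i&\ge\eta(r)\,\E\big\{1_{\mathcal{E}_i}(\Real\{T_i^*(V_i-V_i')\})^2\big\}\nonumber\\
&=\tfrac12\eta(r)\,\E\big\{1_{\mathcal{E}_i}|T_i|^2|V_i-V'_i|^2\big\}\nonumber\\
&=\eta(r)\,P_{j,i}\sum_{k\in\mW_j}\E\big\{1_{\mathcal{E}_i}|H_{jj,i}|^2|H_{jk,i}|^2\big\}\,m_{jk,i}\nonumber\\
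&\ge(1-o(1))\,P_{j,i}\sum_{k\in\mW_j}g_{jk}\,m_{jk,i}.\label{eq:pen}
\end{align}
The first equality averages over the phase of $T_i$. The second applies Lemma~\ref{lem:sign} to $\mathbf{D}_i$. The term $o(1)$ depends neither on $i$ nor on the code.

\subsubsection{Weak Interferers Are Unpredictable}
\begin{proposition}
\label{prop:unpred}
For $k\in\mW_j$, we have $\frac1{n\eps}\sum_im_{jk,i}\to p_k$.
\end{proposition}
\begin{proof}
The quantity is at most $p_k$, so only a lower bound is needed. Write $g\triangleq g_{jk}<1$ and fix $\alpha>1-g$. With fresh noises $Z_i'\sim\CN(0,1)$, define
\[
F_i\triangleq(H_{jk,i}X_{k,i}+Z_{j,i},\,H_{jk,i}),\qquad F'_i\triangleq\sqrt\alpha X_{k,i}+Z'_i,\qquad\bar F_i\triangleq(F_i,F_i').
\]
The variable $U_i$ is a function of $F^n$ and of the other users' codewords and coefficients, which are independent of $(X_k^n,F^n)$. Hence
\begin{equation}
\label{eq:mF}
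\mmse(X_{k,i}|F^n)\le m_{jk,i}.
\end{equation}

We first compare the channels to $\bar F$ and to $O_k$ for a single symbol $X$ with $|X|^2\le\zeta$. Given $H_{jk}$, the observation $\bar F$ is equivalent to a Gaussian channel with power gain $|H_{jk}|^2+\alpha$. Put $r'\triangleq\sqrt{(L^2+\alpha)\zeta}$, which tends to zero. By Lemma~\ref{lem:weak}(a),
\[
I(X;\bar F)\ge\eta(r')\,\E\big\{(|H_{jk}|^2+\alpha)1_{\{|H_{jk}|\le L\}}\big\}\var(X),\qquad I(X;O_k)\le\var(X).
\]
The factor that multiplies $\var(X)$ in the first bound tends to $g+\alpha>1$. So for small $\eps$, $I(X;\bar F)\ge I(X;O_k)$ for every law of $X$ that obeys the peak constraint.

This comparison extends to blocks by the standard telescoping identity \cite{KM}, \cite{EGK}:
\[
I(X_k^n;\bar F^n)-I(X_k^n;O_k^n)=\sum_{i=1}^n\big[I(X_{k,i};\bar F_i|\Xi_i)-I(X_{k,i};O_{k,i}|\Xi_i)\big]\ge0,
\]
where $\Xi_i\triangleq(\bar F_1,\dots,\bar F_{i-1},O_{k,i+1},\dots,O_{k,n})$. By \eqref{eq:fano} and \eqref{eq:free}, it follows that
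\begin{align*}
n\eps p_k(1-o(1))&\le I(X_k^n;F^n)+I(X_k^n;F'^{\,n}|F^n)\\
&\le\sum_iI(X_{k,i};F_i)+\sum_iI(X_{k,i};F'_i|F^n)\\
&\le g\,n\eps p_k+\alpha\sum_im_{jk,i}.
\end{align*}
The last step uses Lemma~\ref{lem:weak}(a) and \eqref{eq:mF}. Thus $\liminf\frac1{n\eps}\sum_im_{jk,i}\ge p_k(1-g)/\alpha$. Letting $\alpha$ decrease to $1-g$ completes the proof.
\end{proof}

\subsubsection{The Second-Order Region}
Let $J$ be uniform over $\{1,\dots,n\}$ and define
\[
Q_k^\eps\triangleq P_{k,J}/\eps,\qquad M_{jk}^\eps\triangleq m_{jk,J}/\eps .
\]
The vector $\mathbf{Q}^\eps$ is the same for all receivers. We have $0\le M^\eps_{jk}\le Q_k^\eps\le\nu_k(\eps)$ and $\E Q_k^\eps\le p_k$. By Proposition~\ref{prop:unpred}, $\E\{Q_k^\eps-M_{jk}^\eps\}\to0$ for $k\in\mW_j$. Let
\[
\psi_{j,\eps}(q)\triangleq\frac{\eps q-\E\log(1+\eps q|H_{jj}|^2)}{\eps^2}=q^2\,\E\int_0^1\frac{|H_{jj}|^4\,t}{1+\eps qt|H_{jj}|^2}\,dt .
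\]
This function is continuous and nonnegative, and $\psi_{j,\eps}(q)/q$ is nondecreasing in $q$. As $\eps$ decreases to zero, $\psi_{j,\eps}(q)$ increases to $\kappa_jq^2/2$. Substituting \eqref{eq:u}, \eqref{eq:fano} and \eqref{eq:pen} into \eqref{eq:outer} gives
\begin{equation}
\label{eq:main}
d_j+o(1)\ge\frac{p_j-\E Q_j^\eps}{\eps}+\E\,\psi_{j,\eps}(Q_j^\eps)+(1-o(1))\sum_{k\in\mW_j}g_{jk}\,\E\{Q_j^\eps M_{jk}^\eps\}.
\end{equation}

All terms on the right are nonnegative. The first shows that $\E Q_j^\eps\to p_j$. The second shows that for every $\lambda>0$,
\begin{equation}
\label{eq:UI}
\limsup_{\eps\to0}\E\big\{Q_j^\eps1_{\{Q_j^\eps\ge\lambda\}}\big\}\le\limsup_{\eps\to0}\frac{\lambda\,\E\,\psi_{j,\eps}(Q_j^\eps)}{\psi_{j,\eps}(\lambda)}\le\frac{2d_j}{\kappa_j\lambda}.
\end{equation}

The laws of $\mathbf{Q}^\eps$ are tight, so along some sequence $\eps\to0$ they converge to the law of a vector $\mathbf{Q}$ with $0\le Q_k\le\nu_k$. By the uniform integrability in \eqref{eq:UI}, $\E Q_k=p_k$. Along the same sequence, $(Q_j^\eps,M^\eps_{jk})$ converges in law to $(Q_j,Q_k)$. Expectations of nonnegative continuous functions are lower semicontinuous under convergence in law. Hence \eqref{eq:main} gives, for every fixed $\eps_0>0$,
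\[
d_j\ge\E\,\psi_{j,\eps_0}(Q_j)+\sum_{k\in\mW_j}g_{jk}\,\E\{Q_jQ_k\}.
\]
Letting $\eps_0\to0$ and using monotone convergence gives \eqref{eq:slope}.
\tend

\subsection{Ergodic Phase Fading and Ergodic Rayleigh Fading}
Under phase fading $\kappa_k=1$, and under Rayleigh fading $\kappa_k=2$.

\begin{corollary}
\label{cor:sym}
Let $p_k=1$, $\nu_k\ge K$ and $\kappa_k=\kappa$ for all $k$, and let $g_{jk}=g$ for all $j\ne k$. The largest slope that all users can attain simultaneously is $2/\kappa$ if $g>1$, and
\[
\mathsf{S}=\frac{2}{\kappa+(K-1)\min\{2g,\kappa\}}\qquad\text{if }g<1 .
\]
Thus, under phase fading TIN is optimal for $g\le\frac12$ and TDMA is optimal for $\frac12\le g<1$. Under Rayleigh fading TIN is optimal for every $g<1$.
\end{corollary}
\begin{proof}
For $g>1$, \eqref{eq:slope} reduces to $d_j\ge\kappa/2$. For $g<1$, summing \eqref{eq:slope} over $j$ gives
\[
\sum_jd_j\ge\Big(\frac\kappa2-g\Big)\sum_j\E Q_j^2+g\,\E\Big(\sum_jQ_j\Big)^2=\frac\kappa2\,\E\Big(\sum_jQ_j\Big)^2+\Big(g-\frac\kappa2\Big)\sum_{j\ne k}\E\{Q_jQ_k\}.
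\]
If $g\le\kappa/2$, Jensen's inequality shows that the first form is at least $K(\kappa/2+(K-1)g)$. Equality holds for $Q_k\equiv1$. If $g\ge\kappa/2$, the second form is at least $\kappa K^2/2$. Equality holds when one user, chosen uniformly, has $Q_k=K$ and the others are silent. Both choices give the same $d_j$ to all users.
\end{proof}

\begin{corollary}
Let $K=2$ and $\nu_1=\nu_2=\infty$. For $j\ne k$ let $\gamma_j=g_{jk}$ if $g_{jk}<1$, and $\gamma_j=0$ if $g_{jk}>1$. Then $\mD$ is the set of $(d_1,d_2)$ such that
\[
d_j\ge\frac{\kappa_j}{2}p_j^2(1+\theta_j^2)+\gamma_jp_1p_2(1-\theta_1\theta_2),\qquad j=1,2,
\]
for some $\theta_1,\theta_2\ge0$ with $\theta_1\theta_2\le1$.
\end{corollary}
\begin{proof}
Let $\theta_j$ be the standard deviation of $Q_j/p_j$. By the Cauchy-Schwarz inequality, $\E\{Q_1Q_2\}\ge p_1p_2\max\{0,1-\theta_1\theta_2\}$. If $\theta_1\theta_2>1$, replacing $\theta_1$ by $1/\theta_2$ only weakens the resulting bounds.

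Conversely, choose $w>0$ with $\theta_1\le w$ and $w\theta_2\le1$. Let $\xi$ have zero mean and take the values $-1/w$ and $w$, so that its variance is one. Then $Q_1=p_1(1+\theta_1\xi)$ and $Q_2=p_2(1-\theta_2\xi)$ are nonnegative and attain both bounds.
\end{proof}

\subsection{Comments}
\begin{remark}
Proposition~\ref{prop:unpred} is a low-SNR version of a known property of capacity-achieving codes: below their design SNR they are as hard to estimate as an i.i.d.\ input \cite{PSS}, \cite{BPS}. It is accurate only to order $o(\eps)$ per symbol, whereas the slope concerns terms of order $\eps^2$. This accuracy suffices because in \eqref{eq:pen} the estimation error is multiplied by the power of the desired signal.
\end{remark}

\begin{remark}
In \eqref{eq:slope} the users interact only through their power schedules. The slope gains that alignment provides in constant channels \cite{SH1}, \cite{SH2} are therefore unavailable in this model, and so is any gain from rate splitting or from other code structure.
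\end{remark}

\begin{remark}
The converse uses the peak constraint in \eqref{eq:pen} and in Proposition~\ref{prop:unpred}. Without it, the region \eqref{eq:slope} with $\nu_k=\infty$ remains achievable, but we have not proved that rare pulses of nonvanishing amplitude cannot enlarge it. If $g_{jk}=1$ for some $j\ne k$, our proof still shows that \eqref{eq:slope} is an outer bound, but it does not show achievability.
\end{remark}

\section{Conclusions}
\label{sec:concl}
We applied the sign symmetry of the fading coefficients to the $K$-user IC with Rx-CSI. The symmetry implies that a receiver pays in rate for its uncertainty about each interferer separately, however the interfering codebooks are designed. As a result, all pairs attain their interference-free capacities exactly when every receiver can decode all the users that it hears. At low SNR the same bound is tight to second order. For inputs of vanishing peak power, and apart from ties between link gains, it gives the wideband slope region for any number of users.

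\appendices
\section{Proof of Lemma \ref{lem:bit}}
\label{app:bit}
Let $\mu$ be the law of $V$ and let $Y\triangleq Bt+V+Z$. Define
\[
q_t(w)\triangleq\tfrac12\big(\varphi(w-t)+\varphi(w+t)\big),\qquad\tau_t(w)\triangleq\tanh(2\Real\{t^*w\}).
\]
Given $V=v$, the output has density $q_t(y-v)$. Its unconditional density is $p(y)=\int q_t(y-v)\,\mu(dv)$, and $\E\{B|V,Y\}=\tau_t(Y-V)$.

By Pinsker's inequality, the divergence between two laws on $\{-1,1\}$ with means $m$ and $m'$ is at least $(m-m')^2/2$. Writing a variance as half the mean squared difference of two independent copies, we get
\begin{align}
I(B;V|Y)&\ge\tfrac12\,\E\var\big(\tau_t(Y-V)\,\big|\,Y\big)\nonumber\\
&=\frac14\,\E\int_{\mathbb{C}}\frac{q_t(y-V)\,q_t(y-V')}{p(y)}\big(\tau_t(y-V)-\tau_t(y-V')\big)^2dy.\label{eq:replica}
\end{align}

\subsection{Part (a)}
Since $p(y)\le1/\pi$, the claim follows from \eqref{eq:replica} with
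\[
\omega(t,e)\triangleq\frac\pi4\int_{\mathbb{C}}q_t(w)\,q_t(w+e)\big(\tau_t(w)-\tau_t(w+e)\big)^2dw .
\]
This function is finite, and it is lower semicontinuous by Fatou's lemma. If $\Real\{t^*e\}\ne0$, the integrand is positive everywhere, because $\tanh$ is strictly increasing.

\subsection{Part (b)}
For $|z|\le2r$ we have
\[
\varphi(y)e^{-4r|y|-4r^2}\le\varphi(y-z)\le\varphi(y)e^{4r|y|}.
\]
The same bounds hold for $q_t(y-v)$ when $|v|\le r$, and for $p(y)$, since both are averages of such terms. Hence, for $|v|,|v'|\le r$,
\begin{equation}
\label{eq:ratio}
\frac{q_t(y-v)\,q_t(y-v')}{p(y)}\ge\varphi(y)\,e^{-12r|y|-8r^2}.
\end{equation}
By the mean value theorem,
\[
|\tau_t(y-v)-\tau_t(y-v')|\ge2\,|\Real\{t^*(v-v')\}|\,\sech^2\big(2r(|y|+r)\big).
\]
Substituting both bounds into \eqref{eq:replica} proves the claim.
\tend

\section{Proof of Lemma \ref{lem:weak}}
\label{app:weak}
\subsection{Part (a)}
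The upper bound follows from $I(X;X+Z)\le\log(1+\var(X))$. For the lower bound we use the identity $I(X;X+Z)=\int_0^1\mmse(X|\sqrt\gamma X+Z)\,d\gamma$ of \cite{GSV}. Its integrand is nonincreasing in $\gamma$. Let $X'$ be an independent copy of $X$, and let $p$ be the density of $X+Z$. Then
\[
I(X;X+Z)\ge\mmse(X|X+Z)=\frac12\,\E\int_{\mathbb{C}}\frac{\varphi(y-X)\varphi(y-X')}{p(y)}\,|X-X'|^2\,dy .
\]
By \eqref{eq:ratio} with $t=0$, and since $\sech\le1$, this is at least $\eta(r)\var(X)$.

\subsection{Part (b)}
Let $\delta\le\frac12$ and $\vartheta\triangleq\Pr(|D|>\delta)\le\delta$, and let $h_b$ be the binary entropy function. Conditioning on the indicator of $\{|D|>\delta\}$ gives
\[
I(D;HD+Z|H)\le h_b(\vartheta)+g\delta^2+\vartheta\log\Big(1+\frac{g\beta}{\vartheta}\Big)\le h_b(\delta)+g\delta^2+\delta\log\Big(1+\frac{g\beta}\delta\Big).
\]
The right-hand side tends to zero with $\delta$.

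\subsection{Part (c)}
Let $p$ be the density of $\sqrt\eps S+Z$, and let $S'$ be an independent copy of $S$. The difference $\eps\sigma-I(S;\sqrt\eps S+Z)$ equals the divergence $\int p\log(p/\varphi)$, so it is nonnegative. By Jensen's inequality it is at most
\[
\log\int\frac{p^2}{\varphi}=\log\E\,e^{2\eps\Real\{S^*S'\}}=\log\E\,I_0(2\eps|S||S'|)\le\eps^2s^4 .
\]
Here $I_0$ is the modified Bessel function. We used the circular symmetry of $S$, and the bound $I_0(2x)=\sum_{m\ge0}x^{2m}/(m!)^2\le e^{x^2}$.
\tend

\end{document}
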